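# Random walk on the stick process: fluctuations at the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nearest-neighbour random walk driven by a conservative system in equilibrium, the stick process, which is the gap process of Hammersley's particle system. The walk jumps to the right at a rate that increases with the mass around it. It is *critical* when its speed equals the speed at which density fluctuations travel. This is the analogue of the zero-speed regime on the symmetric exclusion process, where the order of the fluctuations is an open problem. For all subhomogeneous rates we prove a law of large numbers at every density, with a locally Lipschitz speed, and we show that critical fluctuations are at most of order $t^{2/3}$. For homogeneous rates we prove that a critical coupling exists and that the variance there has exact order $t^{4/3}$. The results are not perturbative and use no information on the environment seen from the walk.

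*Mathematics Subject Classification:* 60K37, 60K35, 82C22.

*Keywords:* random walks, dynamic random environments, superdiffusivity, renormalization.

## 1 Introduction

A random walk driven by a conservative particle system sees correlations that decay slowly in time. If the walk outruns the density fluctuations, it keeps meeting fresh environment, and Gaussian behaviour can often be proved. The difficult case is the critical one, in which the walk travels together with these fluctuations.

On the simple symmetric exclusion process (SSEP), critical means zero speed. Hilário, Kious and Teixeira [HKT] proved a law of large numbers for all but at most two densities, and a central limit theorem when the speed is not zero. They left the size of the critical fluctuations open. Predictions for that size conflict [BP, AT, Hu].

In this paper we determine the critical fluctuations for a class of walks on another conservative system. In the *stick process*, each site $x\in\mathbb Z$ carries a mass $\eta_t(x)\ge0$. At rate $\eta_t(x)$ the stick at $x$ breaks at a uniform point, and the upper piece is added to the stick at $x+1$. Independent exponential masses of mean $\rho$ form an invariant measure. The mean flux is $\rho^2$, so density fluctuations travel at speed $2\rho$.

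The walk has its own clocks and does not act on the environment. Here is the simplest case of our results.

**Theorem 1.1.** *Let $X$ jump from $x$ to $x+1$ at rate $b\,\eta_t(x)$, in the stationary stick process of density $\rho$. There is a continuous non-decreasing function $V$ from $[0,\infty)$ onto $[0,\infty)$ such that $X_t/t\to\rho V(b)$ almost surely, for all $b$ and $\rho$. If $V(b)=2$, then there are $c,C\in(0,\infty)$ such that, for all large $t$,*
$$c\,t^{4/3}\le\operatorname{Var}(X_t)\le C\,t^{4/3}.$$

Thus the critical walk is superdiffusive. The same holds for every local rate that is non-decreasing and homogeneous of degree one. Each of the two bounds also extends, separately, to a much larger class (Section 2.3).

Our argument uses a scaling symmetry that the SSEP lacks, and it does not settle the question of [HKT] for the SSEP itself. We also do not identify the limit law.

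### 1.1 Related work

For the SSEP, Conchon-Kerjan, Kious and Rodriguez [CKR] showed that the two exceptional densities of [HKT] coincide. They list bounds on the critical fluctuations among the main open problems. Laws of large numbers in further slowly mixing environments appear in [ABHS, CP].

A polynomial lower bound on the fluctuations of weakly coupled symmetric walks, in environments with polynomial mixing, is proved in [BHKT]. Jara and Menezes [JM] obtained a fractional Brownian limit when the SSEP is sped up along with the scaling parameter. Huveneers and Simenhaus [HS] found the exponent $1/2$ for a particle in a potential that solves the deterministic heat equation.

For environments in the Kardar–Parisi–Zhang class, the exponent $2/3$ for an advected particle is predicted in the physics literature, where it is tied to Galilean invariance [BP, Ch, DK]. Our use of scaling is a rigorous counterpart of that idea. The exponent is known for second class particles [CG, BS]. These are driven by the clocks of the environment and satisfy exact identities with its current. We know of no such identity for the walks considered here.

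The stick process was studied by Seppäläinen [Se], building on [AD]. Our estimates on it adapt known tools from last-passage percolation: the exponential identity and exit point bounds of [Ra, EJS], and the path-crossing comparison of [CaP]. Sprinkled decoupling inequalities were proved for the SSEP in [BT] and for Hammersley's process in [PV]. The use of coalescing walks in a renormalization with sprinkling follows [HKT].

### 1.2 Overview of the proof

Multiplying all masses by $\lambda$ speeds up the stick process by the factor $\lambda$. For a subhomogeneous rate, raising the density by a factor $1+\varepsilon$ therefore helps the walk by at most an extra time $\varepsilon T$. For a homogeneous rate it helps by exactly that much.

For the upper bound, cut $[0,T]$ into $M$ slabs. In each slab the environment is squeezed between two processes that are independent of the past, with densities $(1\pm\varepsilon)\rho$ and $\varepsilon$ of order $T^{-1/3}$. So the walk lies between two sums of independent increments, whose means differ by about $\varepsilon T=T^{2/3}$. The sums fluctuate like $\sqrt M$ times one increment. Since $\sqrt M\ll M^{2/3}$, the resulting recursion closes at the exponent $2/3$.

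For the lower bound, a change of density by $\kappa T^{-1/3}$, with $\kappa$ small, can hardly be detected within distance $T^{2/3}$ of the line $x=2\rho t$. Yet it moves the walk by an amount of order $\kappa T^{2/3}$. So the law of the walk must be spread out on that scale.

## 2 Mathematical setting and main results

### 2.1 The environment

Let $(\Pi_x)_{x\in\mathbb Z}$ be independent Poisson processes of unit intensity on $(0,\infty)^2$. If $(t,u)\in\Pi_x$ and $u<\eta_{t-}(x)$, the stick at $x$ *breaks* at time $t$: it keeps the mass $u$ and passes the rest to $x+1$.

To construct the process, define heights by $h_0(0)=0$ and $h_0(x)-h_0(x-1)=\eta_0(x)$, and assume that $h_0$ grows at most linearly. A *path* from $(y,s)$ to $(x,t)$, with $y\le x$, is a choice of points $(t_i,u_i)\in\Pi_i$ for $y<i\le x$, with $s<t_{y+1}<\dots<t_x\le t$. Its weight is $\sum u_i$. Let $w(y,s;x,t)$ be the least weight of such a path, and set
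$$h_t(x)=\min_{y\le x}\{h_0(y)+w(y,0;x,t)\},\qquad \eta_t(x)=h_t(x)-h_t(x-1).\tag{2.1}$$

The expected number of paths from $(x-n,0)$ to $(x,t)$ of weight at most $a$ is $(ta)^n/(n!)^2$. Hence, almost surely,
$$w(x-n,0;x,t)\ge n^2/(8t)\quad\text{for all large }n.\tag{2.2}$$
So the minimum in (2.1) is attained. At a point $(t,u)\in\Pi_x$, the value $h(x)$ is replaced by $\min\{h(x),h(x-1)+u\}$, which is the rule above.

Let $\nu_\rho$ be the product of exponential laws of mean $\rho>0$. We use three standard properties.

- **(E1)** Two processes driven by the same $\Pi$ remain ordered if they are ordered initially.
- **(E2)** The measure $\nu_\rho$ is invariant. Under it, the outflow $h_0(x)-h_t(x)$ is a compound Poisson process of rate $\rho$, with exponential jumps of mean $\rho$.
- **(E3)** If $\eta$ is stationary with density $\rho$, then $(\lambda\eta_{\lambda t})_{t\ge0}$ is a stationary stick process with density $\lambda\rho$.

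Properties (E1) and (E3) follow from the jump rule. Property (E2) is Burke's argument. A single site fed by this compound Poisson process jumps from $m$ down to $u<m$ at rate $du$, and from $u$ up to $m$ at rate $e^{-(m-u)/\rho}dm$. It is therefore reversible for the exponential law. So its output has the law of its input, and its past output is independent of its present mass. By induction, (E2) holds on a half-line $[-N,\infty)$ fed by such a source. By (2.2) we may let $N\to\infty$.

### 2.2 The random walker

Fix an integer $R\ge0$. A *rate* is a Borel function $r\ge0$ of the masses at the sites $-R,\dots,R$. Given $\eta$, the walk $X$ starts at $0$ and jumps from $x$ to $x+1$ at rate $r(\eta_t(x+\cdot))$. We write $\mathbb P^\rho$ for the annealed law when $\eta_0\sim\nu_\rho$.

For $B>0$, let $\mathcal R_B$ be the set of non-decreasing rates with $r(1,\dots,1)\le B$ that are *subhomogeneous*:
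$$r(\lambda\eta)\le\lambda r(\eta)\qquad\text{for all }\lambda\ge1.\tag{2.3}$$
Such a rate is at most $B\max\{1,\max_{|x|\le R}\eta(x)\}$. It is *homogeneous* if equality holds in (2.3).

Every concave non-decreasing rate is subhomogeneous. An example is
$$r(\eta)=r_\circ+(r_\bullet-r_\circ)\min\{\eta(0),1\},\qquad 0<r_\circ<r_\bullet.\tag{2.4}$$
Homogeneous examples include positive linear combinations, minima, maxima and geometric means of nearby masses.

### 2.3 Main theorems

**Theorem 2.1.** *Let $r\in\mathcal R_B$.*

*(a) For every $\rho>0$, $X_t/t$ converges $\mathbb P^\rho$-almost surely to a constant $v(\rho)$. For $\lambda\ge1$, $v(\rho)\le v(\lambda\rho)\le\lambda v(\rho)$.*

*(b) For all $\rho>0$, $\alpha>2/3$ and $q>0$,*
$$\mathbb P^\rho\Big(\sup_{t\le T}|X_t-v(\rho)t|>T^\alpha\Big)=O(T^{-q}).$$

*(c) If $v(\rho)=2\rho$, then for every $p\ge1$ there is $C_p$ such that, for all $T\ge1$,*
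$$\mathbb E^\rho\sup_{t\le T}|X_t-2\rho t|^p\le C_p\,T^{2p/3}.$$

By (a), $v$ is locally Lipschitz. In particular, for a rate bounded away from $0$ and $\infty$, such as (2.4), the equation $v(\rho)=2\rho$ has a solution.

**Theorem 2.2.** *Let $r$ be non-decreasing and homogeneous, with $r(1,\dots,1)>0$. The walk with rate $br$ has speed $\rho V(b)$, where $V$ is a continuous non-decreasing function from $[0,\infty)$ onto $[0,\infty)$. If $V(b)=2$, then for every $\rho>0$,*
$$\lim_{\kappa\downarrow0}\ \limsup_{T\to\infty}\ \sup_{a\in\mathbb R}\ \mathbb P^\rho\big(|X_T-a|\le\kappa T^{2/3}\big)=0,\tag{2.5}$$
*and $\operatorname{Var}(X_T)$ is of exact order $T^{4/3}$.*

The last result allows jumps in both directions and needs no monotonicity.

**Theorem 2.3.** *Let $X$ jump to the right at rate $r^+$ and to the left at rate $r^-$, both of polynomial growth. Assume that $r^+(\lambda\eta)\ge\lambda r^+(\eta)$ and $r^-(\lambda\eta)\le\lambda r^-(\eta)$ for $\lambda\ge1$. For every $\rho>0$ there is $\kappa>0$ such that, for all $T\geq1$,*
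$$\mathbb P^\rho\Big(\sup_{t\le T}|X_t-2\rho t|>\kappa T^{2/3}\Big)\ge\tfrac13 .$$

For example, the walk with $r^+=b\,\eta(0)$ and constant $r^-$ never fluctuates diffusively about the line $2\rho t$.

**Remark 2.4.** For rates such as (2.4) we prove only the upper bound. We also do not prove that the solution of $V(b)=2$ is unique.

## 3 Graphical construction and backbone of the proof

From now on $\rho$ is fixed and $\mathbb P=\mathbb P^\rho$. The constants $c,C$ may change from line to line. They may depend on $\rho$, $R$, $B$ and on the exponents under discussion, but not on $r\in\mathcal R_B$.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(T^{-q})$ for every $q$, uniformly in $r\in\mathcal R_B$.

### 3.1 Coupled walks

Let $(\Lambda_x)_{x\in\mathbb Z}$ be further independent Poisson processes of unit intensity on $(0,\infty)^2$. A walk at $x$ jumps at time $t$ if there is a point $(t,z)\in\Lambda_x$ with $z$ below its current rate. This defines a walk from every space-time point, for every rate and environment.

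Order is preserved in the following sense. A walk that starts weakly to the right of another stays so, provided its rate is at least that of the other whenever they are at the same site.

For $\lambda>0$ put $r_\lambda(\xi)=\lambda r(\xi/\lambda)$. By (E3),
$$\text{the walk with rate }r_\lambda\text{ at density }\lambda\rho\text{ has the law of }(X_{\lambda t})_{t\ge0}\text{ under }\mathbb P.\tag{3.1}$$
By (2.3), $r_\lambda\ge r$ for $\lambda\ge1$ and $r_\lambda\le r$ for $\lambda\le1$.

We now build a sum of independent increments that bounds $X$. Fix $\lambda\in[1/2,2]$, times $0<S<\ell$ and an integer $d$. Put $L=\lambda(\ell-S)$. For $j\ge0$, let $\xi^j$ be the stick process started at time $j\ell$ from a fresh sample of $\nu_{\lambda\rho}$, and driven by the same $\Pi$ as $\eta$.

Set $x_0=0$. Given $x_j$, run the walk with rate $r_\lambda$ in $\xi^j$, from $(x_j+d,\,j\ell+S)$ until time $(j+1)\ell$. Call it the $j$-th *auxiliary walk*. Let $Y_j(\lambda s)$ be its displacement after time $s$, and let $x_{j+1}$ be its final position. Then
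$$x_k=kd+\sum_{j<k}Y_j(L).\tag{3.2}$$
We call this the *chain* with parameters $(\lambda,\ell,S,d)$.

**Lemma 3.1.** *The processes $Y_j$ are independent copies of $(X_t)_{t\le L}$. Let $\lambda>1$, and suppose that for every $j<k$:*

*(i) the walk in $\eta$ from $(x_j,j\ell)$ moves by at most $d$ in time $S$;*

*(ii) $\xi^j\ge\eta$ within distance $R$ of the $j$-th auxiliary walk.*

*Then, for $j<k$, $X$ is weakly to the left of the walk in (i) during $[j\ell,j\ell+S]$, and of the auxiliary walk during $[j\ell+S,(j+1)\ell]$. For $\lambda<1$ the same holds with all inequalities reversed.*

*Proof.* The point $x_j$ and the processes $Y_0,\dots,Y_{j-1}$ are determined by time $j\ell$. The process $\xi^j$ and the points of $\Lambda$ after time $j\ell$ are independent of them. So the first claim follows from (3.1) and translation invariance.

For $\lambda>1$, (ii) gives $r_\lambda(\xi^j)\ge r(\xi^j)\ge r(\eta)$ along the auxiliary walk. The second claim follows by induction on $j$ and preservation of order. The case $\lambda<1$ is symmetric. ∎

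### 3.2 Structure of the proof

The first two propositions concern the environment only. They are proved in Section 4. For $n,T\ge1$ define the tube
$$\mathcal T(n,T)=\{(x,t):0\le t\le T,\ |x-2\rho t|\le nT^{2/3}\}.$$

**Proposition 3.2** (sprinkling decoupling). *Let $\lambda\in[1/2,2]$, $1\le S\le T$ and $n\ge\max\{1,|\lambda-1|T^{1/3}\}$. Let $\eta$ and $\xi$ start from $\nu_\rho$ and $\nu_{\lambda\rho}$ and be driven by the same $\Pi$. With probability at least*
$$1-Cn\exp\big(-c|\lambda-1|\,S\,T^{-2/3}\big),$$
*we have $(\lambda-1)(\xi_t(x)-\eta_t(x))\ge0$ for all $(x,t)\in\mathcal T(n,T)$ with $t\ge S$.*

**Proposition 3.3.** *For each $n\ge1$ there is a function $\omega_n$, with $\omega_n(\kappa)\to0$ as $\kappa\downarrow0$, such that the following holds. If $T\ge1$ and $0\le\lambda-1\le\kappa T^{-1/3}$ with $\kappa\le1$, then the laws of the environment in $\mathcal T(n,T)$ at densities $\rho$ and $\lambda\rho$ are within total variation distance $\omega_n(\kappa)$.*

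The next two are the renormalization estimates, proved in Sections 5 and 6. Write $m_T=\mathbb EX_T$.

**Proposition 3.4.** *For $r\in\mathcal R_B$ there is $v\ge0$ with the following property. For every $\alpha\in(2/3,1)$, we have $|m_T-vT|\le CT^\alpha$ for $T\ge1$, and $\sup_{t\le T}|X_t-vt|\le T^\alpha$ w.o.p.*

**Proposition 3.5.** *Suppose that $v=2\rho$, and let $D(T)=\sup_{t\le T}|X_t-2\rho t|$. For each $q\ge200$ there is $K_q$, depending also on $r$, such that $\mathbb P(D(T)>uT^{2/3})\le u^{-q}$ for all $T\ge1$ and $u\ge K_q$.*

The main theorems are deduced in Section 7.

## 4 Decoupling

### 4.1 Backward paths

Start at $(x,t)$ and move backwards in time, stepping to the left whenever the current site breaks. This traces the minimizing path in (2.1), which is almost surely unique for the initial laws we use. Let $Z_{s,t}(x)$ be its position at time $s\le t$.

Backward paths coalesce when they meet. So $Z_{s,t}$ is non-decreasing, and $Z_{s',t}=Z_{s',s}\circ Z_{s,t}$ for $s'\le s\le t$. The constants in the next two lemmas are uniform over densities in compact subsets of $(0,\infty)$.

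**Lemma 4.1.** *In the stationary process, for $t\ge1$ and $u\ge0$,*
$$\mathbb P\big(|Z_{0,t}(x)-x+2\rho t|\ge ut^{2/3}\big)\le Ce^{-cu}.$$

*Proof.* Fix an integer $n\ge0$ and independent standard exponential variables $(E_x)$. Let $h^{a,a'}$ be the height at $(n,t)$ when the initial masses are $aE_x$ for $x\le0$ and $a'E_x$ for $x>0$. We claim that, with $\theta=1/a'-1/a$,
$$\mathbb E\,e^{\theta h^{a,a'}}=(a/a')^n\,e^{t(a'-a)}.\tag{4.1}$$

Indeed, write $h_t(n)=h_0(n)-J$, where the outflow $J$ depends only on the sites $x\le n$. The factor $e^{\theta h_0(n)}$ changes the means of the masses at $1,\dots,n$ from $a'$ to $a$, and contributes $(a/a')^n$. At density $a$, (E2) gives
$$\mathbb Ee^{-\theta J}=\exp\{ta((1+\theta a)^{-1}-1)\}=e^{t(a'-a)}.$$
This proves (4.1).

Restricting the minimum in (2.1) to $y\le0$ and to $y\ge0$ gives $h^{a,a'}=\min\{H^-(a),H^+(a')\}$. Here $H^-$ is non-increasing and $H^+$ is non-decreasing. Let $Z=Z_{0,t}(n)$ at density $\rho$, and let $0<\delta\le1/4$.

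First take $a'=\rho/(1+\delta)$ and $a=\rho/(1+2\delta)$. On $\{Z\ge0\}$ we have
$$H^+(a')\le H^+(\rho)\le H^-(\rho)\le H^-(a),$$
so $h^{\rho,a'}=h^{a,a'}$. By Cauchy–Schwarz and (4.1),
$$\mathbb P(Z\ge0)^2\le\mathbb Ee^{\delta h^{\rho,a'}/\rho}\;\mathbb Ee^{-\delta h^{a,a'}/\rho}\le\exp\Big\{\frac{\delta^2}{1+2\delta}\Big(n-\frac{2\rho t}{1+\delta}\Big)\Big\}.$$

Next take $a=\rho/(1-\delta)$ and $a'=\rho/(1-2\delta)$. On $\{Z\le0\}$ we have $h^{a,\rho}=h^{a,a'}$, and in the same way
$$\mathbb P(Z\le0)^2\le\exp\Big\{\frac{\delta^2}{(1-\delta)^2}\Big(2\rho t\,\frac{1-\delta}{1-2\delta}-n\Big)\Big\}.$$

Let $\Delta=|n-2\rho t|$ and $\delta=\min\{\Delta/(8\rho t),1/4\}$. Use the first bound if $n<2\rho t$ and the second if $n>2\rho t$. In each case the probability is at most $\exp(-c\min\{\Delta^3/t^2,\Delta\})$. For $n<0$ the event $\{Z\ge0\}$ is empty. Translation invariance completes the proof. ∎

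**Lemma 4.2.** *For $n,T\ge1$ and $A>0$, with probability at least $1-Cne^{-cA}$,*
$$|Z_{0,t}(x)-x+2\rho t|\le AT^{2/3}\qquad\text{for all }(x,t)\in\mathcal T(n,T).$$

*Proof.* Let $\tau_k=2^{-k}T$ for $0\le k\le k_*$, where $\tau_{k_*}\in[1,2)$. Let $a$ be large, and let $C_1$ be a large constant.

For each $k$ and each $1\le j\le2^k$, take a grid of mesh $\lceil\tau_k^{2/3}\rceil$ covering the sites within distance $(n+C_1a)T^{2/3}$ of $2\rho j\tau_k$. At each grid point $x$ we require
$$|Z_{(j-1)\tau_k,\,j\tau_k}(x)-x+2\rho\tau_k|\le a(k+1)\tau_k^{2/3}.$$
By stationarity and Lemma 4.1, some requirement fails with probability at most
$$C(n+a)\sum_k2^{5k/3}e^{-ca(k+1)}\le Cne^{-ca}.$$
Otherwise, by monotonicity, the same bounds hold between the grid points, with $3a$ in place of $a$.

Given $(x,t)\in\mathcal T(n,T)$, round $t$ down to a multiple $t_0$ of $\tau_{k_*}$. If $t>t_0$, then $Z_{t_0,t_0+\tau_{k_*}}(x)\le Z_{t_0,t}(x)\le x$, which controls the first part of the backward path. Then split $[0,t_0]$ into dyadic intervals of distinct lengths and compose the corresponding maps.

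The deviations add up to at most $Ca\sum_k(k+1)\tau_k^{2/3}\le C_1aT^{2/3}$. In particular the path is always within the range of the grids when it is needed. Take $a=A/C_1$. For bounded $A$ the claim is trivial. ∎

### 4.2 Proof of Proposition 3.2

We first show that
$$Z^\xi_{0,t}(x)\le Z^\eta_{0,t}(x-1)\quad\Longrightarrow\quad\xi_t(x)\ge\eta_t(x).\tag{4.2}$$
Under the hypothesis, the backward path of $\xi$ from $(x,t)$ meets that of $\eta$ from $(x-1,t)$, at some point $(y,s)$. Let $w_1$ and $w_2$ be the respective weights of their parts after time $s$. Each part is an admissible path for both processes, so
$$h^\xi_t(x)=h^\xi_s(y)+w_1,\qquad h^\xi_t(x-1)\le h^\xi_s(y)+w_2,$$
$$h^\eta_t(x)\le h^\eta_s(y)+w_1,\qquad h^\eta_t(x-1)=h^\eta_s(y)+w_2.$$
Hence $\xi_t(x)\ge w_1-w_2\ge\eta_t(x)$, which is (4.2).

Let $\lambda>1$ and $A=\rho(\lambda-1)ST^{-2/3}/2$. We may assume $A\ge1$, since otherwise the bound is trivial. Apply Lemma 4.2 to both processes, with $n$ replaced by $Cn$. This covers $\mathcal T(n,T)$ for $\xi$ as well, because $n\ge(\lambda-1)T^{1/3}$. Outside an event of probability $Cne^{-cA}$, for $(x,t)\in\mathcal T(n,T)$ with $t\ge S$,
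$$Z^\eta_{0,t}(x-1)-Z^\xi_{0,t}(x)\ge2\rho(\lambda-1)S-2AT^{2/3}-1\ge0 .$$
Now use (4.2). For $\lambda<1$, exchange the roles of the two processes. ∎

### 4.3 Proof of Proposition 3.3

Let $A\ge1$, and let $I$ be the set of sites within distance $(n+A+1)T^{2/3}$ of $0$. Let $\eta'$ be stationary with density $\lambda\rho$. Let $\eta''$ be driven by the same $\Pi$, with the same initial masses as $\eta'$ in $I$, and with those of $\eta'$ divided by $\lambda$ outside $I$.

The law of $\eta''_0$ differs from $\nu_\rho$ only in the means of $|I|$ exponential variables. Their total variation distance is therefore at most
$$C(\lambda-1)\sqrt{|I|}\le C\kappa\sqrt{n+A}.$$

Consider the backward paths from $(x,t)$ and $(x-1,t)$, for all $(x,t)\in\mathcal T(n,T)$. If they all end in $I$, for both processes, then (2.1) shows that $\eta'=\eta''$ in the tube.

By Lemma 4.2, this fails for $\eta'$ with probability at most $Cne^{-cA}$. The same bound holds at density $\rho$, and so it holds for $\eta''$ up to the total variation error above. Thus we may take
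$$\omega_n(\kappa)=C\inf_{A\ge1}\big(\kappa\sqrt{n+A}+ne^{-cA}\big).\qquad∎$$

## 5 Deviations of the walk at every density

### 5.1 A priori bounds

During $[k,k+1]$, the mass at a site is at most its value at time $k$ plus its inflow. By (E2) this sum has an exponential tail. So w.o.p. all masses in $[-T^3,T^3]\times[0,2T]$ are at most $\log^2T$, and the jump rate there is at most $B\log^2T$.

Similarly, for $k\ge T^2$, all masses in $[-R,k+R]\times[0,T]$ are at most $k^{1/4}$, except with probability $Ce^{-ck^{1/4}}$. Comparison with a Poisson process gives, for $T\ge1$,
$$\mathbb P(X_T\ge k)\le Ce^{-ck^{1/4}}\qquad(k\ge T^2).\tag{5.1}$$
This lets us turn w.o.p. bounds into bounds on expectations. It also shows that the walk does not explode, and the same argument applies to any rates of polynomial growth.

For $T\ge2$ and $0\le t\le t+s\le2T$ we conclude that
$$X_s\le(1+s)\log^3T\ \text{ w.o.p.},\qquad 0\le m_{t+s}-m_t\le C(1+s)\log^3T.\tag{5.2}$$

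### 5.2 A recursion for the exponent

Call $\alpha$ *admissible* if $|X_T-m_T|\le T^\alpha$ w.o.p. By (5.2), $\alpha=11/10$ is admissible.

**Lemma 5.1.** *Let $\alpha\in(2/3,11/10]$ be admissible and put $\kappa=(\alpha-2/3)/6$. Then $\alpha-\kappa/7$ is admissible.*

*Proof.* Set
$$M=\lceil T^\kappa\rceil,\qquad \ell=T/M,\qquad S=T^{1-3\kappa},\qquad\lambda_\pm=1\pm\frac{T^{2/3}\log^2T}{S}.$$
For large $T$ we have $T^{1/2}\le S\le\ell/2$, and $\lambda_\pm\to1$. Consider the two chains with parameters $(\lambda_\pm,\ell,S,d_\pm)$, where $d_+=\lceil m_S+S^\alpha\rceil$ and $d_-=\lfloor m_S-S^\alpha\rfloor$. Put $L_\pm=\lambda_\pm(\ell-S)$.

By (5.2), w.o.p. both chains stay in $[-T^2,T^2]$ during the first $M$ slabs. We check the hypotheses of Lemma 3.1.

- Condition (i) holds w.o.p. for all starting sites in $[-T^2,T^2]$ and all $j<M$. This follows from stationarity, admissibility of $\alpha$ and a union bound.
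- Condition (ii) holds w.o.p. by Proposition 3.2, applied in each slab with horizon $\ell$ and $n=T^2$. Indeed $|\lambda_\pm-1|S\ell^{-2/3}\ge\log^2T$.

W.o.p. each $Y_j(L_\pm)$ is within $L_\pm^\alpha$ of $m_{L_\pm}$. Hoeffding's inequality for the truncated variables, together with (3.2), shows that w.o.p.
$$M(d_-+m_{L_-})-C\sqrt M\,\ell^\alpha\log T\le X_T\le M(d_++m_{L_+})+C\sqrt M\,\ell^\alpha\log T.$$

By (5.2), this deterministic interval has length at most
$$C\big(MS^\alpha+\sqrt M\,\ell^\alpha+T^{5/3}/S\big)\log^5T.$$
Since $\alpha\ge2/3$, the three terms in brackets are $O(T^{\alpha-\kappa})$, $O(T^{\alpha-\kappa/6})$ and $O(T^{\alpha-3\kappa})$. By (5.1), $m_T$ lies within $o(1)$ of the interval. The lemma follows. ∎

### 5.3 Proof of Proposition 3.4

Iterating Lemma 5.1 shows that every $\alpha>2/3$ is admissible. Fix $\alpha\in(2/3,1)$, and let $s+t=T\ge2$.

W.o.p., $X_s$ and $X_T$ are within $CT^\alpha$ of $m_s$ and $m_T$. By a union bound, w.o.p. every walk started at time $s$ in $[0,T^2]$ moves by $m_t+O(T^\alpha)$ in time $t$. For durations below $T^{1/2}$ we use (5.2) in these statements. Therefore
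$$|m_{s+t}-m_s-m_t|\le C(s+t)^\alpha .$$

It follows that $g(t)=\lim_k2^{-k}m_{2^kt}$ exists, and that $|g(T)-m_T|\le CT^\alpha$ for $T\ge1$. The function $g$ is additive and non-decreasing, so $g(t)=vt$ for some $v\ge0$.

For the last claim, use a slightly smaller $\alpha$ and take a union bound over the integer times in $[T^{1/2},T+1]$. Earlier times are covered by (5.2), and non-integer times by the monotonicity of $t\mapsto X_t$. ∎

## 6 Proof of Proposition 3.5

At the critical point the walk stays in a tube of width comparable to $T^{2/3}$. The union bounds of Section 5 then involve far fewer terms, and this removes the loss in the exponent.

### 6.1 Choice of a scale

Fix $q\ge200$. For $T\ge1$, let $K(T)$ be the least $K\ge1$ such that
$$\mathbb P(D(T)>uT^{2/3})\le u^{-q}\qquad\text{for all }u\ge K.$$
By Proposition 3.4 and (5.1), $K(T)\le C_\beta T^\beta$ for every $\beta>0$. Suppose, for a contradiction, that $K(\cdot)$ is unbounded.

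Take $T_0$ with $K(T_0)$ large. Choose $T$ that maximizes $K(T)\max\{1,T/T_0\}^{-1/6}$ up to a factor $2$, and write $K=K(T)$. Then $K\ge K(T_0)/2$ is as large as we wish, $K\le T^{1/100}$, and
$$K(T')\le2K\max\{1,T'/T\}^{1/6}\qquad\text{for all }T'\ge1.\tag{6.1}$$

Set
$$M=\lceil\sqrt K\rceil,\qquad\ell=T/M,\qquad y=K\ell^{2/3},$$
so that $KT^{2/3}=M^{2/3}y$. We will prove that
$$\mathbb P\big(D(T)>\tfrac12M^{2/3}y\big)\le K^{-q}.\tag{6.2}$$
This gives $K(T)\le K/2$, which is the desired contradiction.

By (6.1), for $1\le T'\le T$,
$$\mathbb P\big(D(T')>M^{1/20}K\,T'^{2/3}\big)\le K^{-q}M^{-10}.\tag{6.3}$$

### 6.2 The two chains

Let
$$\varepsilon=M^{-1/2}y/\ell,\qquad\lambda_\pm=1\pm\varepsilon,\qquad L=(1-1/M)\ell,\qquad S_\pm=\ell-L/\lambda_\pm .$$
Since $K\le T^{1/100}$, we have $\varepsilon\le1/(4M)$. Hence $|S_\pm-\ell/M|\le2\varepsilon\ell$, and $S_\pm\in[\ell/(2M),2\ell/M]$.

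Let $d_\pm$ be $2\rho S_\pm\pm M^{-1/2}y$, rounded up for $d_+$ and down for $d_-$. Then
$$d_\pm=2\rho\ell/M+O(M^{-1/2}y).\tag{6.4}$$

Run the two chains with parameters $(\lambda_\pm,\ell,S_\pm,d_\pm)$ for $M^2$ slabs, that is, up to time $MT$. In both chains the $Y_j$ are copies of $(X_t)_{t\le L}$ with the same $L$. Let $\mu$ be the mean of $X_L-2\rho L$ truncated at $\pm M^{1/20}y$.

We claim that the following four statements hold simultaneously for both chains, except with probability at most $K^{-q}$.

1. For all $j<M^2$, $\ \sup_{t\le L}|Y_j(t)-2\rho t|\le M^{1/20}y$.
2. For all $k\le M^2$, $\ \big|\sum_{j<k}(Y_j(L)-2\rho L)-k\mu\big|\le\sqrt k\,M^{1/10}y$.
3. For all $j<M^2$, every walk in $\eta$ started at time $j\ell$ within distance $M^3y$ of $2\rho j\ell$ has displacement within $M^{-1/2}y$ of $2\rho s$, at all times $j\ell+s$ with $s\le2\ell/M$.
4. For all $j<M^2$, $(\lambda_\pm-1)(\xi^j_t(x)-\eta_t(x))\ge0$ whenever $t\in[j\ell+S_\pm,(j+1)\ell]$ and $|x-2\rho t|\le M^3y$.

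Statement 1 fails with probability at most $2K^{-q}M^{-8}$, by (6.3). On statement 1 the truncation has no effect. So by Hoeffding's inequality, statement 2 adds at most $CM^2\exp(-cM^{1/10})$.

For statement 3, apply (6.3) with $T'=2\ell/M$ to the walks started on a grid of mesh $\lfloor M^{-1/2}y/2\rfloor$. Here
$$M^{1/20}KT'^{2/3}=2^{2/3}M^{1/20-2/3}y\le M^{-1/2}y/2 .$$
Preservation of order handles the other starting points. There are at most $CM^6$ grid points in all, so statement 3 fails with probability at most $CK^{-q}M^{-4}$.

For statement 4, apply Proposition 3.2 in each slab, with horizon $\ell$ and $n=2M^3K$. Since $\varepsilon S_\pm\ell^{-2/3}\ge cM^{1/2}$, it fails with probability at most $CM^7\exp(-cM^{1/2})$.

As $K\le M^2$, these four bounds add up to less than $K^{-q}$ when $K$ is large. This proves the claim.

### 6.3 Conclusion

Assume statements 1–4. By statement 1, (3.2) and (6.4), both chains stay within distance $M^3y/2$ of the line $2\rho t$. So statements 3 and 4 give conditions (i) and (ii) of Lemma 3.1, and $X$ is squeezed between the two chains.

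Using statements 1–3 we obtain, for $t\le MT$ and $k=\lfloor t/\ell\rfloor$,
$$|X_t-2\rho t-k\mu|\le C\big(kM^{-1/2}+(\sqrt k+1)M^{1/10}\big)\,y.\tag{6.5}$$

We bound $\mu$ by looking at the later time $MT$. By (6.1), with probability at least $1/2$,
$$|X_{MT}-2\rho MT|\le2KM^{1/6}(MT)^{2/3}=2M^{3/2}y.$$
This event meets the event on which (6.5) holds. Taking $k=M^2$ in (6.5) therefore shows that the deterministic number $\mu$ satisfies $|\mu|\le CM^{-1/2}y$.

For $t\le T$ we have $k\le M$, and (6.5) now gives
$$D(T)\le C\big(M^{1/2}+M^{3/5}\big)y<\tfrac12M^{2/3}y$$
when $K$ is large. This proves (6.2), and hence the proposition. ∎

## 7 Proofs of the main theorems

*Proof of Theorem 2.1.* Part (b) is contained in Proposition 3.4. It gives the law of large numbers by the Borel–Cantelli lemma. Part (c) follows from Proposition 3.5 with $q>p$.

For $\lambda\ge1$, (E1) and the monotonicity of $r$ give $v(\rho)\le v(\lambda\rho)$. Since $r\le r_\lambda$, (3.1) gives $v(\lambda\rho)\le\lambda v(\rho)$. ∎

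*Proof of Theorem 2.2.* A homogeneous rate satisfies $r_\lambda=r$. By (3.1),
$$X_T\text{ under }\mathbb P^{\lambda\rho}\text{ has the law of }X_{\lambda T}\text{ under }\mathbb P^\rho.\tag{7.1}$$
So the speed has the form $\rho V(b)$. Clearly $V(0)=0$, and $V$ is non-decreasing by preservation of order.

For fixed $T$, the mean $m_T$ is continuous in $b$. Indeed, almost surely the path up to time $T$ is unchanged by a small change of $b$, and (5.1) gives uniform integrability. By Proposition 3.4, $m_T/T$ converges uniformly on bounded sets of $b$. So $V$ is continuous.

For any $B$, the rate $\min\{br,B\}$ belongs to $\mathcal R_B$. It increases to $B$ as $b\to\infty$, because $r(\eta)\ge r(1,\dots,1)\min_{|x|\le R}\eta(x)>0$. So its mean displacement at time $T$ tends to $BT$. By the uniformity in Proposition 3.4, its speed tends to $B$. Hence $V(b)\to\infty$.

Now let $V(b)=2$ and fix $\delta>0$. By Theorem 2.1(c), there is $n$ such that $\mathbb P(D(T)>nT^{2/3})\le\delta$ for all $T\ge1$. Choose an integer $N\ge1/\delta$, and then $\kappa_0\le1/N$ such that $\omega_{n+R+1}(N\kappa_0)\le\delta$. For $1\le j\le N$ put $\lambda_j=1+j\kappa_0T^{-1/3}$.

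Until it leaves $\mathcal T(n,T)$, the walk depends only on $\Lambda$ and on the environment in $\mathcal T(n+R+1,T)$. By Proposition 3.3 and (7.1), the laws of $X_T$ and $X_{\lambda_jT}$ are therefore within total variation distance $2\delta$.

On the other hand, apply Theorem 2.1(b) to the walks started at time $T$ in $[0,T^2]$, with a union bound. This gives, in probability,
$$X_{\lambda_jT}-X_T=2\rho j\kappa_0T^{2/3}+o(T^{2/3}).$$

Let $J$ be any interval of length $\rho\kappa_0T^{2/3}$. Let $J_j$ be the interval of length $\frac32\rho\kappa_0T^{2/3}$ whose centre is that of $J$ shifted by $-2\rho j\kappa_0T^{2/3}$. Uniformly in $J$,
$$\mathbb P(X_T\in J)\le\mathbb P(X_{\lambda_jT}\in J)+2\delta\le\mathb P(X_T\in J_j)+2\delta+o(1).$$
The intervals $J_1,\dots,J_N$ are disjoint. Averaging over $j$ gives $\mathbb P(X_T\in J)\le3\delta+o(1)$, which proves (2.5).

It follows that $\operatorname{Var}(X_T)\ge cT^{4/3}$ for large $T$. The matching upper bound is Theorem 2.1(c) with $p=2$. ∎

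Theorem 1.1 is the case $r(\eta)=\eta(0)$.

*Proof of Theorem 2.3.* Let $\kappa\le\min\{1,\rho/3\}$ and $\lambda=1+(3\kappa/\rho)T^{-1/3}$. Let $E$ be the event that $|X_t-2\rho t|\le\kappa T^{2/3}$ for all $t\le T$, and put $p=\mathbb P^\rho(E)$. By Proposition 3.3, $\mathbb P^{\lambda\rho}(E)\ge p-1/3$ if $\kappa$ is small enough, uniformly in $T\ge1$.

By (E3), the process $(X_{t/\lambda})$ under $\mathbb P^{\lambda\rho}$ is a walk at density $\rho$ with rates $r^\pm(\lambda\eta)/\lambda$. Its right rate is at least $r^+$ and its left rate is at most $r^-$. So it can be coupled to stay weakly to the right of $X$ under $\mathbb P^\rho$.

Since $1-1/\lambda\ge(\lambda-1)/2$, we have $2\rho(T-T/\lambda)\ge3\kappa T^{2/3}$. So, with $\mathbb P^{\lambda\rho}$-probability at least $p$,
$$X_{T/\lambda}\ge2\rho T-\kappa T^{2/3}\ge2\rho T/\lambda+2\kappa T^{2/3}.$$
This event is disjoint from $E$. Thus $2p-1/3\le1$, that is, $p\le2/3$. ∎
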